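\documentclass[11pt,reqno]{amsart}

\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\p}{\partial}
\newcommand{\lb}{\langle}
\newcommand{\rb}{\rangle}

\begin{document}

\title[Smoothing for the Majda-Biello System]{A Short Proof of Smoothing for the Majda-Biello System on the Torus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Compaan's theorem that a periodic solution of the Majda-Biello system differs from the linear evolution of its data by a smoother function. The proof uses differentiation by parts and two elementary bilinear estimates in Sobolev spaces. It needs no Bourgain spaces and no trilinear estimates. It gains up to one full derivative, and above the energy space it applies to every coupling parameter in $(0,1)$. We also show that a gain of more than one derivative is impossible.
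\end{abstract}

\maketitle

\section{Introduction}

Our subject is the periodic initial value problem
\begin{equation} \label{eq:MB}
\begin{cases}
u_t + u_{xxx} + \frac12 (v^2)_x = 0, \quad x \in \T = \R/2\pi\Z,\\
v_t + \alpha v_{xxx} + (uv)_x = 0, \\
(u,v)|_{t=0} = (u_0,v_0),
\end{cases}
\end{equation}
where $0<\alpha<1$ and $u_0$ has mean zero. Majda and Biello \cite{MB} derived these equations to describe the exchange of energy between equatorial and midlatitude Rossby waves.

Since the two components disperse at different rates, three high frequencies can be resonant or nearly so, to a degree that depends on the arithmetic of $\alpha$. T.~Oh \cite{Oh} measured this by a Diophantine index and proved local well-posedness in $H^s$, for all $\alpha$ when $s \geq 1$ and for almost all $\alpha$ when $s>\frac12$. Wang and Yang \cite{WY} have recently shown that these solutions are global. For $\alpha=1$, Guo, Simon, and Titi \cite{GST} proved well-posedness without Bourgain spaces, by the repeated differentiation by parts of Babin, Ilyin, and Titi \cite{BIT}. That method is a form of Shatah's normal form transformation \cite{Sh}.

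The main theorem of Compaan \cite{Com} says that the nonlinear part of a solution of \eqref{eq:MB} is smoother than the data. Its proof, the only one we know of, follows the scheme of Erdo\u{g}an and Tzirakis \cite{ET1}, \cite{ET2}. One differentiates by parts once and estimates the resulting cubic terms in $X^{s,b}$ spaces. For \eqref{eq:MB} this takes three trilinear estimates. Each involves both a small divisor and a four-wave resonance function, and together they are checked in more than thirty frequency regions. Later smoothing theorems for other coupled KdV systems, by Ba\c{s}ako\u{g}lu and G\"urel \cite{BG} and by G\"urel and Ke\c{c}kin \cite{GK}, use the same scheme.

Here we prove Compaan's theorem with bilinear estimates at a fixed time. There are two frequency regions, and four-wave resonances never appear. The argument rests on three observations.

First, we set the nearly resonant interactions aside and differentiate the others by parts. We do not expand the products $uv$ and $v^2$ in the cubic terms, but regard each as one function in $H^s$. A single bilinear estimate then handles all of these terms but one.

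Second, the exceptional term is an ordinary product $wv$, where $w = u\,\p_x^{-1}u$. Like $u$, the function $w$ has mean zero and solves the Airy equation up to a manageable error. So $wv$ can be removed in the same way as $(uv)_x$.

Third, in the nearly resonant interactions we replace $u$ and $v$ by the normal form variables \emph{before} dividing by the small divisor. The new variables solve the linear equations with a smoother error than $u$ and $v$ do. This accounts exactly for the Diophantine thresholds in \cite{Com}.

Several ingredients come from earlier work. The separation of the nearly resonant set, its sparsity, and the Diophantine lower bound on it are due to T.~Oh \cite{Oh}, and are also used in \cite{Com} and \cite{WY}. Normal forms restricted to part of frequency space appear in \cite{BIT}, and \cite{WY} uses a partial correction of the energy for \eqref{eq:MB}. We write normal forms as bilinear multipliers, as S.~Oh \cite{SOh} does for the KdV. The fact that $w$ has mean zero is the cancellation between opposite frequencies used in \cite{BIT}, \cite{ET1}, and \cite[Proposition 3.7]{Com}. The applications in \cite{Com} to the forced and damped system are not treated here.

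\subsection{Notation}

We write $f = \sum_k f_k e^{ikx}$ and $\|f\|_{H^s} = \|\lb k \rb^s f_k\|_{\ell^2_k}$, with $\lb k \rb = (1+k^2)^{1/2}$. The symbols $u_0$ and $v_0$ always denote the data. The subspace of $H^s$ with mean zero is $\dot H^s$. The operator $\p_x^{-1}$ multiplies $f_k$ by $1/(ik)$ for $k \neq 0$ and removes the mean. We set
\[ L_1 = \p_t + \p_x^3, \qquad L_\alpha = \p_t + \alpha \p_x^3. \]
Constants implied by $\lesssim$ and $\approx$ may depend on $\alpha$ and on the exponents. We always have $s>\frac12$, so $H^s$ is an algebra. A \emph{solution} on an interval $I \ni 0$ is a pair $(u,v) \in C(I;\dot H^s \times H^s)$ which satisfies \eqref{eq:MB} in the sense of distributions.

\section{Statement of Results}

\subsection{Background}

The resonances of \eqref{eq:MB} are governed by the number
\begin{equation} \label{eq:c}
c = \frac12 + \frac16\sqrt{\frac{12}{\alpha}-3} > 1, \qquad \text{which satisfies} \qquad 3\alpha c(c-1) = 1-\alpha.
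\end{equation}

\begin{definition}[\cite{Arn}, \cite{Oh}] \label{type}
The minimal type index $\nu_\rho \in [0,\infty]$ of $\rho \in \R$ is the infimum of those $\lambda>0$ for which
\[ \inf \big\{ |n|^{1+\lambda}\, |j - \rho n| \; : \; j,n \in \Z, \ n \neq 0 \big\} > 0. \]
It is $\infty$ if there is no such $\lambda$, as happens when $\rho$ is rational.
\end{definition}

Almost every real number has index zero \cite{Arn}. As $\alpha \mapsto c$ is a diffeomorphism onto $(1,\infty)$, we have $\nu_c = 0$ for almost every $\alpha$. The papers \cite{Oh} and \cite{Com} also use $\nu_d = \max\{\nu_{1/c}, \nu_{1/(1-c)}\}$. This equals $\nu_c$, because the index is invariant under $\rho \mapsto 1-\rho$ and $\rho \mapsto 1/\rho$.

\begin{thm}[\cite{Oh}] \label{lwp}
Suppose $s \geq 1$ or $s > \frac12(1+\nu_c)$. Then for all data in $\dot H^s \times H^s$, the system \eqref{eq:MB} has a solution on a neighborhood of $t=0$.
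\end{thm}

We quote this only to know that solutions exist. The proof of the smoothing estimate uses nothing from the local theory.

\subsection{Smoothing Estimate}

\begin{thm} \label{main}
Let $\alpha \in (0,1)$ and $s>\frac12$. Suppose that $a \leq 1$ satisfies at least one of the conditions
\[ \text{\rm (i)} \quad a < \min\{s-\nu_c, \; 2s-1-\nu_c\}, \qquad\qquad \text{\rm (ii)} \quad a \leq s-1. \]
Then every solution of \eqref{eq:MB} on an interval $I$ satisfies
\[ u(t) - e^{-t\p_x^3}u_0 \in C(I;H^{s+a}), \qquad v(t) - e^{-\alpha t\p_x^3}v_0 \in C(I;H^{s+a}). \]
For almost every $\alpha$, this applies to all $a<\min\{1,2s-1\}$.

Moreover, with $M(t) = 1 + \|u(t)\|_{H^s} + \|v(t)\|_{H^s}$, we have for $T \in I$
\begin{equation} \label{eq:bound}
\|u(T) - e^{-T\p_x^3}u_0\|_{H^{s+a}} + \|v(T) - e^{-\alpha T\p_x^3}v_0\|_{H^{s+a}} \lesssim (1+|T|) \sup_t M(t)^5,
\end{equation}
where $t$ ranges between $0$ and $T$. In particular, if $M(t) \leq A(1+|t|)^{g(s)}$ for all $t \in \R$, then the left side is at most $C(\alpha,s,a,A)\,T^{1+5g(s)}$ for $T \geq 1$.
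\end{thm}

The hypothesis $a \leq 1$ is necessary.

\begin{prop} \label{sharp}
Let $\alpha \in (0,1)$ and $s \geq 1$. There are data in $\dot H^s \times H^s$ such that, for every $a>1$,
\[ \limsup_{t \to 0^+} \|v(t) - e^{-\alpha t \p_x^3}v_0\|_{H^{s+a}} = \infty. \]
\end{prop}

\begin{remark}
In its arXiv version, \cite[Theorem 2.3]{Com} is stated under condition {\rm (i)}, imposed for both $\nu_c$ and $\nu_d$, with no further bound on $a$. The proof there also requires $a<\min\{\frac12,s-\frac12\}$; see \cite[Proposition 3.7]{Com}. This smaller range is the one stated there for almost every $\alpha$. Theorem \ref{main} covers all of {\rm (i)} with $a \leq 1$. In the rest of {\rm (i)} we have $s>a>1$, and the conclusion is false by Proposition \ref{sharp}. The growth bound obtained in \cite{Com} for large $T$ is $CT^{1+6g(s)}$.
\end{remark}

\begin{remark}
For $\alpha = q^2/(3p(p-q)+q^2)$, where $c = p/q$ is rational, the range in \cite[Theorem 2.3]{Com} is $a \leq s-1$ and $a<\frac12$. This is contained in {\rm (ii)}. Since {\rm (ii)} involves no arithmetic, it also gives smoothing for all $\alpha \in (0,1)$ when $s>1$. This answers the question in \cite[Remark 2.6]{Com}.
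\end{remark}

\section{Proof of Theorem \ref{main}}

Both nonlinearities couple a frequency $n \neq 0$ of $u$ to two frequencies of $v$. Accordingly, call $(n,j,l) \in \Z^3$ a \emph{triad} if $n = j+l \neq 0$. By \eqref{eq:c}, its resonance function is
\begin{equation} \label{eq:Omega}
\Omega = n^3 - \alpha j^3 - \alpha l^3 = n\big((1-\alpha)n^2 + 3\alpha jl\big) = 3\alpha n(j-cn)(l-cn).
\end{equation}
Put
\[ N = |j|+|l|, \qquad d = \min\{|j-cn|, \, |l-cn|\}. \]
Since $c>1$, any two of the five linear forms $n$, $j$, $l$, $j-cn$, $l-cn$ in $(j,l)$ are linearly independent. The sum of the absolute values of any two is therefore comparable to $N$. Hence
\begin{equation} \label{eq:geom}
|\Omega| \approx |n|Nd, \qquad \text{and} \qquad N \approx |k| + d \quad \text{for each } k \in \{n,j,l\}.
\end{equation}

A triad is \emph{nearly resonant} if $d<1$. Let $\chi$ be the indicator function of these triads. Let $\theta = 0$ on them and $\theta = 1/\Omega$ on all others, so that $\theta\Omega = 1-\chi$. For a symbol $m$, that is, a function on triads, define
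\[ P_m(f,h) = \sum m\, f_j h_l\, e^{inx}, \qquad Q_m(f,h) = \sum m\, f_n h_{-l}\, e^{ijx}, \]
with sums over all triads. Then $Q_1(f,h) = fh$ when $f$ has mean zero, and \eqref{eq:MB} reads
\[ L_1 u = -\tfrac i2 P_n(v,v), \qquad L_\alpha v = -iQ_j(u,v). \]

Differentiation by parts is expressed by the product rules
\begin{align}
L_1 P_m(f,h) &= P_m(L_\alpha f,h) + P_m(f,L_\alpha h) - iP_{m\Omega}(f,h), \label{eq:P} \\
L_\alpha Q_m(f,h) &= Q_m(L_1 f,h) + Q_m(f,L_\alpha h) + iQ_{m\Omega}(f,h). \label{eq:Q}
\end{align}
These hold triad by triad, and they may be summed wherever we use them. Indeed, our inputs will lie in $C(I;H^s)$, and their images under $L_1$ or $L_\alpha$ in $C(I;H^{s-2})$. Once the output frequency is fixed, our symbols will satisfy $m = O(N^{-2})$ and $m\Omega = O(1)$, because by \eqref{eq:geom} we have $|\theta| \lesssim N^{-2}$ and only finitely many of the triads are nearly resonant. By Cauchy-Schwarz, the series for each Fourier coefficient then converge locally uniformly in $t$.

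\begin{prop} \label{dbp}
Given a solution $(u,v)$, define
\[ y = u - \tfrac12 P_{n\theta}(v,v), \qquad z = v + Q_{j\theta}(u,v), \qquad w = u\,\p_x^{-1}u. \]
Then, with $\kappa = \chi/n + (1-\alpha)n^2\theta$,
\begin{align*}
L_1 y &= -\tfrac i2 P_{n\chi}(v,v) + iP_{nj\theta}(uv,v), \\
L_\alpha z &= -iQ_{j\chi}(u,v) - \tfrac1{3\alpha}\,wv - \tfrac i2 Q_{nj\theta}(v^2,v) - \tfrac i{3\alpha} Q_\kappa(u,uv).
\end{align*}
\end{prop}

\begin{proof}
Apply \eqref{eq:P} with $m = n\theta$, which is symmetric in $j$ and $l$, and substitute $L_\alpha v = -(uv)_x$. This gives the first equation. In the same way, \eqref{eq:Q} with $m = j\theta$ gives
\[ L_\alpha z = -iQ_{j\chi}(u,v) - \tfrac i2 Q_{nj\theta}(v^2,v) + iQ_{jl\theta}(u,uv). \]
By \eqref{eq:Omega} we have $3\alpha jl\theta = 1/n - \kappa$. Finally, $Q_{1/n}(u,uv) = i(\p_x^{-1}u)uv = iwv$.
\end{proof}

We need two estimates, both proved in Section \ref{estimates}. Set $b = \min\{1,s\}$, and note that $a \leq b$ under the hypotheses of the theorem.

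\begin{prop} \label{far}
If $|m| \lesssim \lb d \rb^{-1}$, then $P_m$ and $Q_m$ are bounded from $H^s \times H^s$ to $H^{s+b}$.
\end{prop}

\begin{prop} \label{near}
Let $r,r',\lambda \in \R$. If $|m| \lesssim \chi N^\lambda$, then $P_m$ and $Q_m$ are bounded from $H^r \times H^{r'}$ to $H^{r+r'-\lambda}$.
\end{prop}

By \eqref{eq:geom}, $|n|N|\theta| \lesssim \lb d \rb^{-1}$. So Proposition \ref{far} applies to each of the symbols
\begin{equation} \label{eq:list}
\theta, \quad n\theta, \quad j\theta, \quad l\theta, \quad n^2\theta, \quad nj\theta, \quad \chi, \quad \kappa.
\end{equation}
Proposition \ref{near} places $P_{n\chi}(v,v)$ and $Q_{j\chi}(u,v)$ in $H^{2s-1}$, and $wv$ lies in $H^s$. Since $\min\{s,2s-1\} = s+b-1$, we obtain at each time
\begin{equation} \label{eq:yz}
\begin{aligned}
\|u-y\|_{H^{s+b}} + \|v-z\|_{H^{s+b}} &\lesssim M^2, \\
\|L_1 y\|_{H^{s+b-1}} + \|L_\alpha z\|_{H^{s+b-1}} &\lesssim M^3.
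\end{aligned}
\end{equation}
Here and below, each function we estimate is built from $(u,v)$ by bounded multilinear maps. It is therefore continuous in time in the norm in which it is estimated.

Let $L$ be $L_1$ or $L_\alpha$. Call $F$ \emph{negligible for $L$} if
\[ F = LG + R, \quad \text{with } G,R \in C(I;H^{s+a}) \text{ and } \|G\|_{H^{s+a}} + \|R\|_{H^{s+a}} \lesssim M^5. \]
If $L_1u$ has this form with $L = L_1$, then Duhamel's formula for $u-G$ gives
\[ u(t) - e^{-t\p_x^3}u_0 = G(t) - e^{-t\p_x^3}G(0) + \int_0^t e^{-(t-t')\p_x^3}R(t')\,dt'. \]
This yields both the continuity and the bound \eqref{eq:bound} for $u$. The same holds for $v$ if $L_\alpha v$ is negligible for $L_\alpha$. By Proposition \ref{dbp}, \eqref{eq:list}, and \eqref{eq:yz}, it remains to show that $wv$ and $Q_{j\chi}(u,v)$ are negligible for $L_\alpha$, and that $P_{n\chi}(v,v)$ is negligible for $L_1$.

\medskip
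\noindent\textbf{The product $wv$.}
Let $U = \p_x^{-1}u$. Then $w = \frac12(U^2)_x$ has mean zero, so $wv = Q_1(w,v)$. We also have
\[ L_1\big(\tfrac12U^2\big) = UL_1U + 3U_xU_{xx}. \]
This use of the product rule is valid because $U \in C(I;H^{s+1}) \cap C^1(I;H^{s-2})$ and $(s+1)+(s-2)>0$. Since $L_1U = -\frac12\p_x^{-1}(v^2)_x$ lies in $H^s$, we get
\[ L_1w = W_{xx}, \qquad \text{where } W = \p_x^{-1}(UL_1U) + \tfrac32u^2 \text{ and } \|W\|_{H^s} \lesssim M^3. \]
Now \eqref{eq:Q} with $m = \theta$ gives
\[ iwv = L_\alpha Q_\theta(w,v) + iQ_\chi(w,v) + Q_{n^2\theta}(W,v) - iQ_{l\theta}(w,uv). \]
All four symbols are listed in \eqref{eq:list}, so each $Q$ on the right has $H^{s+b}$ norm $O(M^4)$. Thus $wv$ is negligible.

\medskip
\noindent\textbf{The nearly resonant terms.}
These have $H^{2s-1}$ norm $O(M^2)$, so under (ii) they are negligible with $G=0$.

Assume (i). It says that $\lambda := s+b-1-a$ is greater than $\nu_c$. We first replace $(u,v)$ by $(y,z)$. The errors are
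\begin{align*}
P_{n\chi}(v,v) - P_{n\chi}(z,z) &= P_{n\chi}(v-z,v+z), \\
Q_{j\chi}(u,v) - Q_{j\chi}(y,z) &= Q_{j\chi}(u-y,v) + Q_{j\chi}(y,v-z).
\end{align*}
By \eqref{eq:yz} and Proposition \ref{near}, they have norm $O(M^4)$ in $H^{2s+b-1} \subset H^{s+a}$.

Next we divide by $\Omega$. Definition \ref{type} gives $d \gtrsim |n|^{-1-\lambda}$, so $|\Omega| \gtrsim N^{1-\lambda}$ by \eqref{eq:geom}. The symbols $m_1 = n\chi/\Omega$ and $m_2 = j\chi/\Omega$ are therefore $O(\chi N^\lambda)$. By \eqref{eq:P} and \eqref{eq:Q},
\begin{align*}
iP_{n\chi}(z,z) &= -L_1P_{m_1}(z,z) + 2P_{m_1}(L_\alpha z,z), \\
iQ_{j\chi}(y,z) &= L_\alpha Q_{m_2}(y,z) - Q_{m_2}(L_1y,z) - Q_{m_2}(y,L_\alpha z).
\end{align*}
By \eqref{eq:yz}, each $P_{m_1}$ or $Q_{m_2}$ on the right has one input of size $O(M^3)$ in $H^{s+b-1}$ and the other of size $O(M^2)$ in $H^s$. Proposition \ref{near} bounds it by $O(M^5)$ in $H^{2s+b-1-\lambda} = H^{s+a}$. Both nearly resonant terms are thus negligible, and the theorem follows. \qed

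\section{Proof of Proposition \ref{sharp}}

Take
\[ u_0 = 2\cos x, \qquad v_0 = 2\sum_{p \geq 2} p^{-1}2^{-ps}\cos(2^px). \]
Let $(u,v)$ be the solution given by Theorem \ref{lwp}, and let $(\tilde u,\tilde v)$ be the linear evolution of the data. For small $t>0$, Duhamel's formula gives $\|u-\tilde u\|_{H^{s-1}} + \|v-\tilde v\|_{H^{s-1}} \lesssim t$. As $s \geq 1$, Cauchy-Schwarz gives $|(fh)_k| \lesssim \lb k \rb^{1-s}\|f\|_{H^{s-1}}\|h\|_{H^{s-1}}$. Hence $|(uv-\tilde u\tilde v)_k| \lesssim t\lb k \rb^{1-s}$, and
\[ (v-\tilde v)_k(t) = -ik\int_0^t e^{i\alpha k^3(t-t')}(\tilde u\tilde v)_k(t')\,dt' + O\big(t^2\lb k \rb^{2-s}\big). \]
Choose $k = 2^p+1$ with $p$ large. Only the frequencies $1$ and $2^p$ contribute to $(\tilde u\tilde v)_k$, so
\[ e^{-i\alpha k^3t'}(\tilde u\tilde v)_k(t') = p^{-1}2^{-ps}e^{-i\Phi t'}, \qquad \Phi = \alpha k^3 - \alpha(k-1)^3 - 1 \approx k^2. \]
At the time $t_p = \pi/\Phi$ we find
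\[ |(v-\tilde v)_k(t_p)| = 2k\Phi^{-1}p^{-1}2^{-ps} + O(k^{-s-2}) \gtrsim p^{-1}k^{-s-1}. \]
For $a>1$ it follows that $\|(v-\tilde v)(t_p)\|_{H^{s+a}} \gtrsim 2^{p(a-1)}/p \to \infty$, while $t_p \to 0$. \qed

\section{Proofs of Bilinear Estimates} \label{estimates}

The $k$-th Fourier coefficient of either operator has the form $\sum_{k_1+k_2=k} m f_{k_1}h_{k_2}$. Here $(k,k_1,k_2)$ is $(n,j,l)$ for $P_m$ and $(j,n,-l)$ for $Q_m$. By Cauchy-Schwarz in $k_1$, the operator is bounded from $H^r \times H^{r'}$ to $H^\sigma$ provided that
\begin{equation} \label{eq:CS}
\sup_k \sum_{k_1} K^2 < \infty, \qquad \text{where} \quad K = \frac{|m|\lb k \rb^\sigma}{\lb k_1 \rb^r \lb k_2 \rb^{r'}}.
\end{equation}
When $k$ is fixed and $k_1$ varies, each of $j-cn$ and $l-cn$ runs through an arithmetic progression of step $1$, $c$, or $c-1$. Consequently
\begin{equation} \label{eq:sum}
\sup_k \sum_{k_1} \lb d \rb^{-2} < \infty.
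\end{equation}

\subsection{Proof of Proposition \ref{far}}

Let $\mu$ be the smaller of $\lb k_1 \rb$ and $\lb k_2 \rb$. The larger is comparable to $N$, and $\lb k \rb \lesssim N \lesssim \mu + \lb d \rb$ by \eqref{eq:geom}. Using $b \leq s$ and $b \leq 1$, we get
\[ K \lesssim \frac{N^b}{\mu^s\lb d \rb} \lesssim \frac{\mu^b + \lb d \rb^b}{\mu^s\lb d \rb} \leq \frac1{\lb d \rb} + \frac1{\lb k_1 \rb^s} + \frac1{\lb k_2 \rb^s}. \]
Now \eqref{eq:CS} follows from \eqref{eq:sum} and $s>\frac12$. \qed

\subsection{Proof of Proposition \ref{near}}

When $d<1$, \eqref{eq:geom} shows that $\lb k \rb \approx \lb k_1 \rb \approx \lb k_2 \rb \approx N$. With $\sigma = r+r'-\lambda$ this gives $K \lesssim \chi \lesssim \lb d \rb^{-1}$, and \eqref{eq:CS} follows from \eqref{eq:sum}. \qed

\end{document}
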